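\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cR}{\mathcal R}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theocite}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{The Weil restriction of the affine closure of $T^*(G/U)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group with simply connected derived group, and
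let $Y$ be the affine closure of $T^*(G/U)$ with its Gelfand--Graev action of
the Weyl group. Gannon and Ginzburg conjectured that the equivariant Weil
restriction of $Y$ is the Whittaker cotangent bundle of $G$. We show that the
Whittaker cotangent bundle is always a connected component of the Weil
restriction. We then settle the conjecture: it holds if and only if $G$ has no
simple factor of type $G_2$, $F_4$ or $E_8$.
\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

Let $G$ be a connected reductive group over $\C$ whose derived group is simply
connected. Fix a Borel subgroup $B=TU$ and the opposite Borel subgroup
$\bar B=T\bar U$. Lie algebras are denoted by the corresponding gothic letters.
Let $\Phi^+\subset\Phi\subset P$ be the roots of $B$, the roots of $G$ and the
characters of $T$. Let $W$ be the Weyl group, set $\fc:=\ft/W$, and write $\chi$
for both quotient maps $\g\to\fc$ and $\ft\to\fc$. We identify $\g$ with $\g^*$
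by an invariant form.

The cotangent bundle of the basic affine space is $T^*(G/U)=G\times^U\fb$. Its
ring of functions is finitely generated \cite[\S3.6]{GR}, and we put
\[ A:=\C[G\times\fb]^U,\qquad Y:=\Spec A .\]
The group $G$ acts on the left and $T$ acts on the right, by
$[g,\xi]h=[gh,\Ad_h^{-1}\xi]$. The moment maps are
\[ x:Y\to\g,\quad [g,\xi]\mapsto\Ad_g\xi,\qquad\qquad
   \tau:Y\to\ft,\quad [g,\xi]\mapsto \xi \bmod \fu .\]
In addition $Y$ carries the \emph{Gelfand--Graev action} of $W$ \cite{GR,GK}.
It commutes with $G$, leaves $x$ invariant and makes $\tau$ equivariant.

For a scheme $Z$ over $\ft$ with a compatible action of $W$, let $\Res^W(Z)$ be
the $W$-fixed part of the Weil restriction of $Z$ along $\ft\to\fc$. Thus, for
a $\fc$-scheme $S$,
\[ \Res^W(Z)(S)=\{\,W\text{-equivariant $\ft$-morphisms }
                  S\times_\fc\ft\to Z\,\}.\]
This paper is about
\[ \cR:=\Res^W(Y), \]
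which is an affine scheme of finite type over $\fc$ (see \cite[\S7.6]{BLR}).
Since $x$ is $W$-invariant, it induces a morphism $x:\cR\to\g$.

By work of Donagi--Gaitsgory \cite{DG} and Ng\^o \cite{Ngo}, $\Res^W(T^*T)$ is
the universal centralizer, that is, the two-sided Whittaker reduction of $T^*G$.
Gannon and Ginzburg have proposed a similar description of the one-sided
reduction $T^\psi(G/\bar U)\cong G\times\fc$, where $\psi$ is a nondegenerate
character of $\bar\fu$.

\begin{conj}[{\cite[Conjecture 1.4.2]{GG}}]
There is an isomorphism $\cR\cong T^\psi(G/\bar U)$ of schemes over $\fc$.
\end{conj}

There is a natural $W$-equivariant map $T^\psi(G/\bar U)\times_\fc\ft\to Y$,
recalled in Section~\ref{sec:reg}, and hence a natural morphism
\[ \iota:\ T^\psi(G/\bar U)\longrightarrow\cR .\]
Our first result holds for every $G$.

\begin{theo}\label{thm:comp}
The morphism $\iota$ is an open and closed embedding. Its image is the locus
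where $x$ is a regular element of $\g$.
\end{theo}

The second one decides the conjecture.

\begin{theo}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(a)] The morphism $\iota$ is an isomorphism.
\item[(b)] The schemes $\cR$ and $T^\psi(G/\bar U)$ are isomorphic.
\item[(c)] The scheme $\cR$ is connected.
\item[(d)] The group $G$ has no simple factor of type $G_2$, $F_4$ or $E_8$.
\end{itemize}
If $G$ is simple of type $G_2$, $F_4$ or $E_8$, then all points outside the
image of $\iota$ lie over $0\in\fc$, and one of them is fixed by $G$.
\end{theo}

Two variants of the conjecture survive in all types.

\begin{cor}
Let $G$ be arbitrary as above.
\begin{itemize}
\item[(i)] If $Y^{\mathrm{sm}}$ is the smooth locus of $Y$, then $\iota$ induces
an isomorphism $T^\psi(G/\bar U)\cong\Res^W(Y^{\mathrm{sm}})$.
\item[(ii)] The only subalgebra of $\C[T^\psi(G/\bar U)\times_\fc\ft]$ which
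contains $A$ and is stable under the Demazure operators $(1-s_\alpha)/\alpha$ is
the whole algebra.
\end{itemize}
\end{cor}

That $\iota$ is an open embedding follows formally from \cite{DG,Ngo} and from
the description of the regular part of $Y$ by Ginzburg and Kazhdan \cite{GK}.
This is explained in Section~\ref{sec:reg}. What remains is to find out whether
$\cR$ has any other points.

In Section~\ref{sec:weights} we multiply functions on $Y$ of opposite weights
$\pm\gamma$ and determine, one root hyperplane at a time, the zeros of the
average of the product over $G$. The answer is the polynomial
\[ b_\gamma:=\prod_{\alpha\in\Phi^+}\alpha^{|\pair{\gamma}{\alpha^\vee}|}
   \ \in\C[\ft].\]
This is a quasi-classical form of computations of Kashiwara \cite{Ka} and G\"unzl
\cite{Gu} on extremal singular vectors in the tensor product of a finite
dimensional module with a Verma module.

Theorem~\ref{thm:main} comes from the two ways in which $b_\gamma$ can behave.
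If $\gamma$ is minuscule, all its zeros are simple, and in
Section~\ref{sec:minuscule} we use this to show that $x$ must be regular. If
some zero is multiple, then $b_\gamma$ vanishes in the coinvariant algebra of
$W$. For $G_2$, $F_4$ and $E_8$ this happens for every $\gamma\neq0$, and in
Section~\ref{sec:exc} it gives us an additional point of $\cR$. The proofs of the
statements above are completed in Section~\ref{sec:proofs}.

\section{\bf The regular part of $\cR$}\label{sec:reg}

\subsection{Preliminaries}

Let $(e,2\rho^\vee,f)$ be a principal $\mathfrak{sl}_2$-triple, where $e\in\fu$
is the sum of the simple root vectors corresponding to $\psi$. We use the
following results of Kostant \cite{Ko1,Ko2}. The map $\chi$ restricts to an
isomorphism $e+\g^f\to\fc$, whose inverse we call $s$. The adjoint action gives
an isomorphism $\bar U\times(e+\g^f)\to e+\bar\fb$, so that
\[ T^\psi(G/\bar U)=G\times^{\bar U}(e+\bar\fb)=G\times\fc .\]
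The centralizers of the elements $s(c)$ form a smooth commutative group scheme
$J$ over $\fc$. The map $(g,c)\mapsto\Ad_gs(c)$ makes $G\times\fc$ a $J$-torsor
over the set $\g_\reg$ of regular elements.

The Grothendieck--Springer map $G\times^B\fb\to\g\times_\fc\ft$ is proper, and it
is an isomorphism over $\g_\reg$. Its target is a complete intersection which is
smooth in codimension one, and so it is normal. Therefore, if we set
\[ A_\gamma:=\{a\in A\mid a(yh)=\gamma(h)a(y)\text{ for all }h\in T\}
   \qquad(\gamma\in P),\]
we have
\begin{equation}\label{eq:A0}
 A_0=\C[\g]\otimes_{\C[\fc]}\C[\ft].
\end{equation}
The part of $T^*(G/U)$ lying over $\g_\reg$ is a $T$-torsor over
$\g_\reg\times_\fc\ft$. In particular it is affine over $\g_\reg$, so it equals
$Y_\reg:=x^{-1}(\g_\reg)\subset Y$. Its complement in $T^*(G/U)$ has codimension
at least two, whence $A=\C[Y_\reg]$.

\subsection{The Gelfand--Graev action}

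For $t\in\ft$ let $n(t)\in\bar U$ be the unique element with
$\Ad_{n(t)}(e+t)=s(\chi(t))$, and define
\[ \pi:\ G\times\ft\longrightarrow Y_\reg,\qquad
   \pi(g,t):=[\,g\,n(t),\,e+t\,].\]
If $j\in J_{\chi(t)}$, then $n(t)^{-1}j\,n(t)$ centralizes the regular element
$e+t$ of $\fb$, and therefore lies in $B$. Let $\varepsilon(j,t)$ be its image in
$T$. Then
\begin{equation}\label{eq:eps}
 \pi(gj,t)=\pi(g,t)\,\varepsilon(j,t).
\end{equation}

\begin{theocite}[{\cite{DG}, \cite[\S2.4]{Ngo}}]
The map $\varepsilon:J\times_\fc\ft\to T$ is $W$-equivariant. It identifies $J$
with the open subgroup of $\Res^W(T\times\ft)$ consisting of the maps whose value
$h$ at each geometric point fixed by a reflection $s_\alpha$ satisfies
$\alpha(h)\neq-1$.
\end{theocite}

Such a value $h$ is fixed by $s_\alpha$, so $\alpha^\vee(\alpha(h))=1$. As the
derived group of $G$ is simply connected, $\alpha^\vee$ is injective and
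$\alpha(h)=1$. In our situation we thus have
\begin{equation}\label{eq:J}
 J=\Res^W(T\times\ft).
\end{equation}

By \eqref{eq:eps}, the map $(g,t,h)\mapsto\pi(g,t)h$ identifies $Y_\reg$ with
$(G\times\ft\times T)/J$. The action $w(g,t,h)=(g,wt,wh)$ descends to $Y_\reg$,
and so $W$ acts on $A$ and on $Y$. This is the Gelfand--Graev action in the form
given in \cite{GK}. It satisfies
\[ w\,\pi(g,t)=\pi(g,wt),\qquad w(yh)=(wy)(wh),\]
and on \eqref{eq:A0} it is the action on the second factor. The morphism
$\iota:G\times\fc\to\cR$ is the one which corresponds to $\pi$.

\begin{lemma}\label{lem:open}
The morphism $\iota$ is an isomorphism onto the open subscheme
$\cR_\reg:=x^{-1}(\g_\reg)$ of $\cR$.
\end{lemma}

\begin{proof}
Two $S$-points of $\cR_\reg$ with the same image in $\g_\reg$ are two equivariant
sections of the same $T$-torsor over $S\times_\fc\ft$. They differ by a unique
morphism $S\times_\fc\ft\to T$, which is again equivariant. By \eqref{eq:J}, the
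group $J(S)$ therefore acts simply transitively on each non-empty fibre of
$\cR_\reg(S)\to\g_\reg(S)$. By \eqref{eq:eps}, $\iota$ is a $J$-equivariant
morphism over $\g_\reg$. Its source is a $J$-torsor, which has sections locally
in the \'etale topology. Such a section identifies both source and target with
the pullback of $J$, and $\iota$ with the identity.
\end{proof}

\section{\bf The weight spaces of $A$}\label{sec:weights}

\subsection{Zeros along the root hyperplanes}

We have $A^G=\C[\fb]^U=\C[\ft]$. Let $a\mapsto a^\natural$ be the Reynolds
operator of $G$, that is, the $G$-invariant projection $A\to\C[\ft]$. It vanishes
on $A_\gamma$ for $\gamma\ne0$. Set
\[ \delta_\gamma:=\prod_{\alpha\in\Phi^+}
   \alpha^{\max(0,\,-\pair{\gamma}{\alpha^\vee})},
   \qquad\text{so that}\qquad b_\gamma=\delta_\gamma\delta_{-\gamma}.\]
Up to a scalar, $\delta_\gamma$ is the top degree part of the denominator in
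\cite[Theorem 1]{Gu}. Divisibility conditions like the following also occur in
\cite{KNV} and \cite{GR}.

\begin{lemma}\label{lem:div}
For $a\in A_\gamma$, the function $(g,t)\mapsto a[g,t]$ on $G\times\ft$ is
divisible by $\delta_\gamma$. Consequently
$(A_\gamma A_{-\gamma})^\natural\subset b_\gamma\,\C[\ft]$.
\end{lemma}

\begin{proof}
Regard this function as a polynomial map $\bar a:\ft\to\C[G]$. Its values have
weight $\gamma$ in the right regular representation. Let $\alpha\in\Phi^+$, with
root vector $e_\alpha$. If $\alpha(t)\ne0$, then
$t+e_\alpha=\Ad_{\exp(-e_\alpha/\alpha(t))}t$, and hence
\[ a[\,\cdot\,,t+e_\alpha]
   =\sum_{k\ge0}\frac{(-1)^k}{k!}\,\frac{e_\alpha^k\,\bar a(t)}{\alpha(t)^k}.\]
The left side is polynomial in $t$, and the summands on the right have different
weights. So $e_\alpha^k\bar a$ is divisible by $\alpha^k$ for every $k$. If
$k=-\pair{\gamma}{\alpha^\vee}$ is positive, then $e_\alpha^k$ is injective on
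the $\gamma$-weight space of any rational $G$-module, and $\bar a$ itself is
divisible by $\alpha^k$. This proves the first assertion.

The map $a\mapsto\bar a$ is a $G$-equivariant homomorphism of $\C[\ft]$-algebras.
It therefore commutes with the Reynolds operators, which are $\C[\ft]$-linear.
The second assertion follows.
\end{proof}

\subsection{Extremal vectors}

Let $\lambda\in P$ be dominant, with stabilizer $W_\lambda$. Let $V$ be the
simple module with highest weight $\lambda$, and let $p_\gamma\in\End V$ be the
projection onto the weight space $V_\gamma$. Choose highest weight vectors
$v_+\in V$ and $v'_+\in V^*$, and let $w_0\in W$ be the longest element. We
define $G$-equivariant morphisms $v:Y\to V$ and $v',v^*:Y\to V^*$ by
\[ v[g,\xi]:=gv_+,\qquad v'[g,\xi]:=gv'_+,\qquad v^*(y):=v'(w_0y).\]
Then $v\in V\otimes A_\lambda$ and $v^*\in V^*\otimes A_{-\lambda}$, and
\begin{equation}\label{eq:eigen}
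 x\,v=\lambda(\tau)\,v,\qquad x\,v^*=-\lambda(\tau)\,v^* .
\end{equation}

\begin{lemma}\label{lem:pairing}
The morphisms $v$ and $v^*$ are $W_\lambda$-invariant, and $\pair{v^*}{v}$ is a
non-zero constant multiple of $b_\lambda$.
\end{lemma}

\begin{proof}
We have $v(\pi(g,t))=g\,n(t)v_+$, and $\pi$ is dominant. For generic $t$ the
eigenvalue $\lambda(t)$ of $s(\chi(t))$ on $V$ is simple. If $w\in W_\lambda$,
then $n(t)v_+$ and $n(wt)v_+$ are both eigenvectors for it, and both have
component $v_+$ in $V_\lambda$. So they are equal, and $v$ is invariant. In the
same way $v'$ is invariant under $w_0W_\lambda w_0$, which gives the invariance
of $v^*$.

The function $\pair{v^*}{v}$ is $G$-invariant. It is the polynomial
\[ \beta(t)=\pair{\,n(w_0t)v'_+}{\,n(t)v_+}.\]
By Lemma~\ref{lem:div} it is divisible by $b_\lambda$. It is not zero, because
for generic $t$ it pairs a left and a right eigenvector for the same simple
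eigenvalue. Finally, let $z\in\C^\times$ and $h:=(2\rho^\vee)(z)\in T$. The map
$z^{-2}\Ad_h$ preserves $e+\g^f$ and sends $e+z^2t$ to $e+t$. Hence
$n(z^2t)=h^{-1}n(t)h$, and $\beta$ is homogeneous of degree
$\pair{\lambda}{2\rho^\vee}=\deg b_\lambda$.
\end{proof}

From now on $v'_+$ is scaled so that $\pair{v^*}{v}=b_\lambda$. The element
\[ M_\lambda:=v\otimes v^*\ \in\ \End V\otimes A_0 \]
is, by \eqref{eq:A0}, a $W_\lambda$-invariant morphism
$\g\times_\fc\ft\to\End V$. Evaluating \eqref{eq:eigen} at $[g,t]$ for generic
$t$, we find
\begin{equation}\label{eq:M}
 M_\lambda(\Ad_gt,\,t)=b_\lambda(t)\;g\,p_\lambda\,g^{-1}
 \qquad(g\in G,\ t\in\ft).
\end{equation}

\subsection{The fixed scheme of $G$}

Let $H:=\C[\ft]/(\C[\ft]^W_+)$ be the coinvariant algebra. The fixed subscheme
$Y^G$ is defined by the ideal $I\subset A$ generated by
$A':=\{a\in A\mid a^\natural=0\}$.

\begin{theo}\label{thm:fixed}
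If $G$ is semisimple, then $\tau$ induces a $W$-equivariant isomorphism
\[ \C[Y^G]\ \cong\ H/(b_\gamma\mid 0\ne\gamma\in P).\]
\end{theo}

\begin{proof}
We have $A=\C[\ft]\oplus A'$, and $A'$ is a $\C[\ft]$-module. Therefore
$I=A'+A'A'$, and $A/I$ is the quotient of $\C[\ft]$ by
\[ I\cap\C[\ft]=(A'A')^\natural
   =(A_0'A_0')^\natural+\sum_{\gamma\ne0}(A_\gamma A_{-\gamma})^\natural,\]
where $A_0':=A'\cap A_0$. Note that $b_{w\gamma}=\pm w\,b_\gamma$. So by
Lemmas~\ref{lem:div} and~\ref{lem:pairing} the last sum is the ideal generated by
the $b_\gamma$ with $\gamma\neq0$.

Let $I_0\subset A_0$ be the ideal generated by the linear functions on $\g$. By
\eqref{eq:A0} we have $A_0/I_0=H$. The group $G$ acts trivially on this quotient,
so $A_0'\subset I_0$, and $(A_0'A_0')^\natural$ vanishes in $H$. On the other
hand the linear functions on $\g$ lie in $A'$, because $G$ is semisimple. Thus
$\C[\ft]^W_+\subset I_0\subset I$. The isomorphism is equivariant because $W$
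commutes with $G$ and $\tau$ is equivariant.
\end{proof}

\section{\bf Minuscule weights and regularity}\label{sec:minuscule}

\subsection{A partial trace}\label{sec:trace}

Let $\varphi$ be a $\C$-point of $\cR$. Let $c\in\fc$ be its image and put
$X:=x(\varphi)$, so that $\chi(X)=c$. Choose $t\in\ft$ over $c$ such that the
roots vanishing at $t$ form the root system $\Phi_L$ of a standard Levi subgroup
$L$. Set
\[ S:=\C[\ft][\alpha^{-1}\mid\alpha\in\Phi\smallsetminus\Phi_L],
   \qquad H_t:=S/\fm S,\]
where $\fm\subset S^{W_L}$ is the maximal ideal of $t$. Translation by $t$
identifies $H_t$ with the coinvariant algebra of $W_L$.

The point $\varphi$ is an equivariant homomorphism from $A$ to the ring of
functions on the scheme-theoretic fibre of $\ft\to\fc$ at $c$. It induces a
$W_L$-equivariant homomorphism of $\C[\ft]$-algebras
\[ \varphi:\ A\longrightarrow H_t .\]
On the subalgebra \eqref{eq:A0} this is given by $F\otimes r\mapsto F(X)\,r$.

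Let $\lambda$ be dominant. Put $W':=W_L\cap W_\lambda$ and $m:=|W_L/W'|$, and let
$d$ be the product of all $\alpha\in\Phi_L^+$ with
$\pair{\lambda}{\alpha^\vee}>0$. We define an $S^{W_L}$-linear map
\[ \partial:\ S^{W'}\longrightarrow S^{W_L},\qquad
   \partial r:=\sum_{w\in W_L/W'}w\Big(\frac rd\Big).\]
To see that $\partial r\in S$, let $\Delta$ be the product of all roots in
$\Phi_L^+$. Then $|W'|\,\Delta\,\partial r$ is the antisymmetrization of
$r\Delta/d\in S$, and so it is divisible by $\Delta$.

For $u\in S^{W'}$ we now set
\[ \Pi_u:=(1\otimes\partial)(uM_\lambda)\ \in\
   \End V\otimes\C[\g]\otimes_{\C[\fc]}S^{W_L}.\]
If $t'\in\ft$ is regular and $l\in L$, formula \eqref{eq:M} gives
\begin{equation}\label{eq:Pi}
 \Pi_u(\Ad_lt',\,t')=\sum_{w\in W_L/W'}
   \Big(\frac{u\,b_\lambda}{d}\Big)(w^{-1}t')\;\;l\,p_{w\lambda}\,l^{-1}.
\end{equation}

As a $W_L$-module, $H_t$ is the regular representation. Hence $H_t^{W'}$ has a
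basis $h_1,\dots,h_m$, and by Lemma~\ref{lem:pairing} we can write
\begin{equation}\label{eq:coeff}
 \varphi(v)=\sum_{j=1}^m v_j\otimes h_j\qquad\text{with } v_j\in V .
\end{equation}

\begin{lemma}\label{lem:span}
The image of $\Pi_u(X,t)$ is contained in the span of $v_1,\dots,v_m$.
\end{lemma}

\begin{proof}
Reducing $\partial$ modulo $\fm$ gives a linear form $\bar\partial$ on
$H_t^{W'}=S^{W'}/\fm S^{W'}$. The entries of $M_\lambda$ lie in $A_0$, and on
$A_0$ the map $\varphi$ is evaluation at $X$. Therefore
\[ \Pi_u(X,t)=\bar\partial\big(u\,\varphi(M_\lambda)\big)
   =\bar\partial\big(u\,\varphi(v)\otimes\varphi(v^*)\big)
   =\sum_{j=1}^m v_j\otimes\bar\partial\big(u\,h_j\,\varphi(v^*)\big).\qedhere\]
\end{proof}

\subsection{Regularity of $X$}

\begin{theo}\label{thm:regular}
If $\Phi_L$ has no component of type $G_2$, $F_4$ or $E_8$, then $X$ is regular.
\end{theo}

\begin{proof}
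After moving $\varphi$ by an element of $G$ we may assume that $X=t+N$ with
$N\in\fu\cap\fl$. We have to show that $N$ is regular in $\fl$.

Every component of $\Phi_L$ has a non-zero minuscule weight. Since the derived
group of $G$ is simply connected, there is a dominant $\lambda\in P$ which is
non-zero on each component of $\Phi_L$ and satisfies
$\pair{\lambda}{\alpha^\vee}\in\{0,1\}$ for all $\alpha\in\Phi_L^+$. The
$L$-submodule of $V$ generated by $v_+$ is then
\[ V_L=\bigoplus_{\gamma\in\lambda+\mathbb Z\Phi_L}V_\gamma
      =\bigoplus_{\gamma\in W_L\lambda}V_\gamma .\]
It has dimension $m$, and the projection $p_L:=\sum_{\gamma\in W_L\lambda}p_\gamma$
onto it commutes with $L$.

By the choice of $\lambda$, the quotient $b_\lambda/d$ is a product of roots
outside $\Phi_L$. So we may take $u:=d/b_\lambda$. Then \eqref{eq:Pi} reads
$\Pi_u(\Ad_lt',t')=p_L$. For regular $t'$ the element $t'+N$ is $L$-conjugate to
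$t'$, and letting $t'$ tend to $t$ we obtain
\[ \Pi_u(X,t)=p_L .\]
By Lemma~\ref{lem:span}, the span of the $m$ vectors $v_j$ contains the
$m$-dimensional space $V_L$. Hence they form a basis of $V_L$.

Now $t$ is central in $\fl$ and acts on $V_L$ by the scalar $\lambda(t)$. Applying
$\varphi$ to \eqref{eq:eigen} therefore gives
\begin{equation}\label{eq:Nk}
 \sum_j N^kv_j\otimes h_j=\sum_j v_j\otimes(\lambda-\lambda(t))^k\,h_j
 \qquad(k\ge0).
\end{equation}
Take $k:=\deg d=\pair{\lambda}{2\rho_L^\vee}$. Under Borel's isomorphism
$H_t\cong H^*(L/(B\cap L),\C)$ \cite{Bo}, the element $\lambda-\lambda(t)$ is, up
to sign, the pullback of an ample class on a partial flag variety of dimension
$k$. So its $k$-th power is not zero. As the $v_j$ are linearly independent,
\eqref{eq:Nk} shows that $N^k\ne0$ on $V_L$.

Let $w_L$ be the longest element of $W_L$. The difference $\lambda-w_L\lambda$
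between the highest and the lowest weight of $V_L$ has height $k$. Hence
$N^k\ne0$ forces $\lambda-w_L\lambda$ to be a sum of simple roots at which $N$ has
non-zero component. But every simple root of $L$ occurs in $\lambda-w_L\lambda$,
since $\lambda$ is non-zero on each component of $\Phi_L$. So all simple root
components of $N$ in $\fl$ are non-zero, and $N$ is regular in $\fl$.
\end{proof}

\begin{rem}
For $X=e$, formula \eqref{eq:Nk} is the classical identification of a minuscule
representation with the cohomology of a flag variety, under which the principal
nilpotent element becomes a Lefschetz operator; see \cite{Gr}. The proof shows
that every point of $\cR$ over $0$ produces such an identification.
\end{rem}

\section{\bf The types $G_2$, $F_4$ and $E_8$}\label{sec:exc}

In this section $G$ is simple of type $G_2$, $F_4$ or $E_8$. No proper Levi
subgroup of $G$ has a factor of one of these types. So by
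Theorem~\ref{thm:regular} every point of $\cR\smallsetminus\cR_\reg$ lies over
$0\in\fc$.

\subsection{An additional point}

\begin{lemma}\label{lem:point}
There is a $G$-fixed $\C$-point of $\cR$ at which $x=0$.
\end{lemma}

\begin{proof}
Let $\lambda\neq0$ be dominant. In the three types considered, all coefficients
of the highest coroot are at least $2$. Hence $\pair{\lambda}{\alpha^\vee}\ge2$
for some $\alpha\in\Phi^+$, and
\[ \deg b_\lambda\ >\ \#\{\alpha\in\Phi^+\mid\pair{\lambda}{\alpha^\vee}>0\}.\]
The right side is the top degree of $H^{W_\lambda}$. Since $b_\lambda$ is
$W_\lambda$-invariant, it vanishes in $H$. By $W$-symmetry the same holds for all
$b_\gamma$ with $\gamma\ne0$.

Theorem~\ref{thm:fixed} now says that $\tau$ maps $Y^G$ isomorphically onto
$\Spec H$, which is the fibre of $\ft\to\fc$ at $0$. The inverse is a
$W$-equivariant $\ft$-morphism $\Spec H\to Y$, that is, a $\C$-point of $\cR$. It
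is fixed by $G$, and so $x$ vanishes there.
\end{proof}

\begin{rem}
The point just constructed does not depend on how the Gelfand--Graev action is
normalized. The morphism $\Spec H\to Y$ is equivariant for every action of $W$
which commutes with $G$ and is compatible with $\tau$.
\end{rem}

\subsection{The regular part is closed}

\begin{lemma}\label{lem:closed}
The subscheme $\cR_\reg$ is closed in $\cR$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the dominant short root; in type $E_8$ all roots count as short.
The non-zero weights of $V$ are the short roots, each with multiplicity one. They
form an irreducible root system $\Phi_s$ which spans $\ft^*$. We shall use the
following numbers, where $\nu$ is the least possible value of
$\#\{\gamma\in\Phi_s\mid\pair{\gamma}{\mu}<0\}$ for a cocharacter $\mu\ne0$.
\[
\begin{array}{c|cccc}
 G & \Phi_s & \dim V & \dim V_0 & \nu\\ \hline
 G_2 & A_2 & 7 & 1 & 3-1=2\\
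 F_4 & D_4 & 26 & 2 & 12-6=6\\
 E_8 & E_8 & 248 & 8 & 120-63=57
\end{array}
\]
The last column is obtained from the largest proper parabolic subsystems of
$\Phi_s$, which are $A_1$, $A_3$ and $E_7$. All eigenvalues of $2\rho^\vee$ on $V$
are even, and its kernel is $V_0$. By $\mathfrak{sl}_2$-theory,
\begin{equation}\label{eq:codim}
 \dim V/eV=\dim V_0<\nu .
\end{equation}

Choose a basis $h_1,\dots,h_m$ of $\C[\ft]^{W_\lambda}$ over $\C[\fc]$, and write
\[ n(t)v_+=\sum_j h_j(t)\,a_j(\chi(t)) \]
with polynomial maps $a_j:\fc\to V$. We apply Section~\ref{sec:trace} to the
point $\iota(1,0)$. Here $X=e$, $t=0$ and $L=G$, and the vectors in
\eqref{eq:coeff} are $v_j=a_j(0)$. Since $\lambda$ is short, we have
$\pair{\lambda}{\alpha^\vee}\le1$ for all roots $\alpha\ne\lambda$, so that
$b_\lambda=\lambda d$. For $u=1$ the right side of \eqref{eq:Pi} is thus
$l\big(\sum_{\gamma\in\Phi_s}\gamma(t')p_\gamma\big)l^{-1}$, which is the action
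of $\Ad_lt'$ on $V$. By continuity $\Pi_1(e,0)$ is the action of $e$.
Lemma~\ref{lem:span} gives
\begin{equation}\label{eq:eV}
 eV\subset\operatorname{span}\big(a_1(0),\dots,a_m(0)\big).
\end{equation}

Suppose now that $\cR_\reg$ is not closed. Then there is a point
$\varphi\in\cR(\C[[z]])$ whose generic point lies in $\cR_\reg$ and whose closed
point does not. By Lemma~\ref{lem:open} the generic point is $\iota(g,c)$ with
$g\in G(\C((z)))$. Here $c\in\fc(\C[[z]])$, and $c$ vanishes at $z=0$. The
coefficients of $\varphi(v)$ in the basis $h_j$ are the vectors $g\,a_j(c)$, so
these lie in $V[[z]]$.

Use the Cartan decomposition to write $g=k_1z^\mu k_2$ with
$k_1,k_2\in G(\C[[z]])$. Then $z^\mu k_2\,a_j(c)\in V[[z]]$, and therefore
\[ k_2(0)\,a_j(0)\ \in\bigoplus_{\pair{\gamma}{\mu}\ge0}V_\gamma
   \qquad\text{for all } j.\]
By \eqref{eq:eV} and \eqref{eq:codim}, the space on the right has codimension less
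than $\nu$ in $V$. This forces $\mu=0$, so $g\in G(\C[[z]])$. Since $\cR$ is
separated, $\varphi=\iota(g,c)$ over $\C[[z]]$. The closed point then lies in
$\cR_\reg$, a contradiction.
\end{proof}

\section{\bf Proof of Theorems \ref{thm:comp} and \ref{thm:main}}
\label{sec:proofs}

The groups of type $G_2$, $F_4$ and $E_8$ have trivial centre. So we can write
\[ G=G^{(0)}\times G^{(1)}\times\dots\times G^{(r)},\]
where $G^{(1)},\dots,G^{(r)}$ are simple of these types and $G^{(0)}$ has no such
factor. The schemes $Y$, $\ft$ and $\fc$ decompose accordingly. An equivariant
morphism $S\times_\fc\ft\to Y^{(i)}$ is invariant under the Weyl groups of the
other factors, and so it descends to $S\times_{\fc^{(i)}}\ft^{(i)}$. Hence
$\cR=\prod_i\cR^{(i)}$, and $\iota$ is the product of the morphisms $\iota^{(i)}$.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By Lemma~\ref{lem:open} it remains to see that each $\cR^{(i)}_\reg$ is closed.
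For $i\ge1$ this is Lemma~\ref{lem:closed}. No Levi subgroup of $G^{(0)}$ has a
factor of type $G_2$, $F_4$ or $E_8$. By Theorem~\ref{thm:regular}, the open
subscheme $\cR^{(0)}_\reg$ thus contains all $\C$-points of $\cR^{(0)}$. As
$\cR^{(0)}$ is of finite type, the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b), and (b) implies (c) since $G\times\fc$ is connected.
Theorem~\ref{thm:comp} shows that (c) implies (a). We have just seen that
$\iota^{(0)}$ is an isomorphism, so (d) implies (a). If $r\ge1$, then $\iota$ is
not surjective by Lemma~\ref{lem:point}, so (a) implies (d). The last assertion
was proved in Section~\ref{sec:exc}.
\end{proof}

\begin{proof}[Proof of the Corollary]
(i) Weil restriction along a finite flat morphism preserves open embeddings and
smooth morphisms \cite[\S7.6]{BLR}. In characteristic zero, so does the passage to
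fixed points of a finite group. Thus $\Res^W(Y^{\mathrm{sm}})$ is open in $\cR$,
and it contains $\cR_\reg$ because $Y_\reg$ is smooth.

For the converse we may assume that $G$ is simple of type $G_2$, $F_4$ or $E_8$,
and consider a point $\varphi:\Spec H\to Y^{\mathrm{sm}}$ over $0\in\fc$. The
tangent space of $\Spec H$ is all of $\ft$. Hence $\varphi$ factors through the
open set $Y'\subset Y$ on which $\tau$ is smooth. The scheme $\Res^W(Y')$ is smooth
over $\fc$, so its part over $\fc\smallsetminus\{0\}$ is dense in it. That part
lies in $\cR_\reg$, which is closed. Therefore $\varphi\in\cR_\reg$.

(ii) Let $\partial_{w_0}$ be the Demazure operator of the longest element. The
pairing $\partial_{w_0}(hh')$ on $\C[\ft]$ is perfect over $\C[\fc]$ \cite{De}.
Choose dual bases $h_j$ and $h^j$. The $\C[\fc]$-algebra $\C[\cR]$ is generated by
the coefficients, in the basis $h_j$, of the images of the elements $a\in A$ under
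the universal homomorphism $A\to\C[\cR]\otimes_{\C[\fc]}\C[\ft]$. Their pullbacks
under $\iota$ are the functions $\partial_{w_0}(h^j\,\pi^*a)$. Since $\iota$ is a
closed embedding, these generate $\C[G\times\fc]$. Together with
$\C[\ft]\subset A$ they generate $\C[G\times\ft]$.
\end{proof}

\section{\bf Outlook}

For $G$ of type $G_2$, $F_4$ or $E_8$ we have obtained a decomposition
\[ \cR=T^\psi(G/\bar U)\ \sqcup\ \cR' .\]
Here $\cR'$ is a non-empty affine $G$-scheme supported over $0\in\fc$, and its
$\C$-points are equivariant morphisms $\Spec H\to Y$ through singular points of
$Y$. We have not determined the dimension of $\cR'$, its irreducible components,
or the set of nilpotent orbits in its image under $x$.

\end{document}
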